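\documentclass[prd,aps,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4-2}
\begin{document}

\title{Measuring neutron-star ellipticity with spectral fluctuations of the stochastic gravitational-wave background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic signal from Galactic neutron stars lies near 1\,kHz, where the overlap reduction function removes most of the sensitivity of separated detectors.
We show that this loss can be avoided.
The signal is a forest of Doppler-broadened lines, which leaves the same fine pattern in the auto-power spectrum of every detector.
We construct a statistic that correlates this pattern between two sites.
It needs no sky map and no phase templates, and it includes stars in binaries.
For any distribution of ellipticities, distances and directions, its signal-to-noise ratio is at least $\rho_{\rm co}^2/\Lambda$, where $\rho_{\rm co}$ is that of a colocated cross-correlation search and $\Lambda$ is explicit.
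In the worst case over such line forests, no test improves on it by more than 15\% in ellipticity.
For Gaussian noise at the level of LIGO's third observing run and $40000$ stars in a disk, we forecast a one-sigma sensitivity $\sigma_\epsilon=2.5\times10^{-7}$.
The directional search of that run reached $1.2\times10^{-6}$.
The gain is a factor of about five at one sigma and seven at five sigma.
It is still 2.6 and 3.9 if no star is nearby.
For two A+ detectors we forecast $\sigma_\epsilon=8\times10^{-8}$.
\end{abstract}

\maketitle

\section{Introduction}

The Milky Way is thought to hold several tens of thousands of millisecond pulsars.
Most are undiscovered, and most of the known ones have companions, which makes their gravitational waves (GWs) expensive to search for one at a time.
Talukder \emph{et al.}~\cite{Talukder} proposed to measure their average ellipticity from their combined signal, using the isotropic cross-correlation search~\cite{AllenRomano}.
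They found the Hanford--Livingston pair to be about 27 times less sensitive to ellipticity than a colocated Advanced LIGO pair, and they left open how much separated detectors could recover.
De~Lillo \emph{et al.}~\cite{DeLillo} applied the isotropic method to the first three observing runs (O1--O3).
Agarwal \emph{et al.}~\cite{Agarwal} used a template for the Galactic sky, which is the optimal linear filter of the cross spectrum.
To our knowledge theirs is the most sensitive method so far applied to the unresolved population.
The latest radiometer searches~\cite{LVKdir} are also built on the cross spectrum.

These methods need the phases at the two sites to agree, and at 1\,kHz the phases of stars in different directions nearly cancel in the sum.
In this paper we use a different property of the signal.
Each star stays within a fraction of a hertz of one frequency.
The number and brightness of the stars fluctuate from one such interval to the next, and every detector sees the same fluctuations.
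Correlating them involves no phase, so the baseline drops out.

The underlying ideas are those of intensity interferometry~\cite{HBT} and surface-brightness fluctuations~\cite{Tonry}.
Non-Gaussian statistics for intermittent GW backgrounds appear in Refs.~\cite{Drasco,Seto,Smith}, and an intensity correlation occurs in the black-hole likelihood expansion of Ref.~\cite{Boybeyi}.
Smith and Thrane~\cite{Smith} suggested extending their mixture likelihood to neutron stars, using the bins of 1800\,s segments.
Spectral variance from discrete sources has been studied for pulsar timing~\cite{Lamb}.
Giazotto \emph{et al.}~\cite{Giazotto} proposed to detect the ensemble through the sidereal modulation of one detector's power, and Bennett \emph{et al.}~\cite{Bennett} combined the outputs of templated searches by higher criticism.
What is new here is the estimator for the Galactic line forest, its distribution-free sensitivity bound, and the proof that this bound is nearly the best possible.

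Section~\ref{sec:model} describes the population.
Section~\ref{sec:method} defines the statistic and derives its signal-to-noise ratio (SNR).
Section~\ref{sec:results} compares it with cross-correlation, and Sec.~\ref{sec:conclusions} lists the limitations.
The appendices contain two bounds on the detector response, the optimality proof, and a variant that rejects stationary instrumental lines.
All results are analytic; we analyze no data.

\section{Source model}\label{sec:model}

A star with ellipticity $\epsilon$, moment of inertia $I$ and distance $r$ emits at frequency $f$ with amplitude
\begin{equation}
h_0=\frac{4\pi^2G\epsilon If^2}{c^4r}
=1.94\times10^{-26}\left(\frac{\epsilon}{10^{-7}}\right)\left(\frac{6\,{\rm kpc}}{r}\right)\left(\frac{f}{1\,{\rm kHz}}\right)^2 ,
\label{eq:h0}
\end{equation}
where $I=1.1\times10^{38}\,{\rm kg\,m^2}$.
Let $p_1$ and $p_2$ be the mean-square strains that it produces in the two detectors.
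The average of either over direction and orientation is $\bar p=2h_0^2/25$.
With $N(f)$ stars per hertz, the strain spectrum is
\begin{equation}
H(f)=5N(f)\langle\bar p\rangle=\tfrac25N(f)\langle h_0^2\rangle .
\end{equation}
This is the normalization of Refs.~\cite{DeLillo,Agarwal}, and twice that of Ref.~\cite{Talukder}.

Our statistic measures $\langle p_1p_2\rangle$.
We take the spin axes to be isotropic, and $\epsilon$, $I$ and $r$ to be independent of $f$.
Appendix~\ref{app:response} shows that for Hanford and Livingston, whatever the sky distribution,
\begin{equation}
\langle p_1p_2\rangle\ge g\,\langle\bar p\rangle^2,\qquad
g\equiv\frac{\langle h_0^4\rangle}{\langle h_0^2\rangle^2}\ge1 .
\label{eq:g}
\end{equation}
Thus $g=1$ is the worst case, and any spread in ellipticity or distance helps.
Sensitivities below refer to the rms ellipticity, which is never smaller than the mean.

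We also need the width of a line.
Draw one frequency from a star's power spectrum in each detector, independently, and call the difference $x$.
The Earth's orbit gives the radial velocity a variance $\frac12v_E^2\cos^2b$, where $v_E=29.8\,{\rm km\,s^{-1}}$ and $b$ is the ecliptic latitude.
A binary orbit adds $\frac12V^2$, where $V$ is the velocity semi-amplitude if the orbit is circular.
When the observation samples both orbits evenly, $\langle x^2\rangle=(f/c)^2(v_E^2\cos^2b+V^2)$.
Our only assumption about phase evolution is that the population average of $x^2$, weighted by $p_1p_2$, obeys
\begin{equation}
\langle x^2\rangle\le s^2,\qquad s=fu/c .
\label{eq:s}
\end{equation}
We use $u=43\,{\rm km\,s^{-1}}$, which allows an rms $V$ of $31\,{\rm km\,s^{-1}}$.
That is the value for a $0.2\,M_\odot$ companion in an edge-on one-day orbit; wider orbits and isolated stars give less.
The sensitivity will scale only as $u^{1/8}$.\footnote{A drift $\Delta f$ over the run adds $\Delta f^2/6$ to $\langle x^2\rangle$. At 1726\,Hz and the largest ellipticity we forecast, a year of GW spin-down adds less than half of $s^2$, which changes $\sigma_\epsilon$ by under 3\%. We neglect it.}

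For numerical comparisons we adopt the population of Ref.~\cite{Agarwal}:
\begin{equation}
N(f)=\frac{N_{\rm tot}}{\sqrt{2\pi}\,\varsigma f}\exp\left[-\frac{(\ln(f/{\rm Hz})-\mu)^2}{2\varsigma^2}\right],
\qquad\mu=6.1,\quad\varsigma=0.58,\quad N_{\rm tot}=40000 .
\label{eq:N}
\end{equation}
We consider two spatial distributions.
In the \emph{distant} model every star is at the fiducial 6\,kpc of Ref.~\cite{Talukder}, so $g=1$.
In the \emph{disk} model~\cite{Agarwal} the density is proportional to $\exp(-R/R_0-|z|/z_0)$, with $R_0=4$\,kpc, $z_0=1$\,kpc, and the Sun in the plane at $R_\odot=8.12$\,kpc.

The function $e^{-R/R_0}$ is subharmonic in the plane for $R>R_0$.
Its average on any circle of radius up to 4\,kpc about the Sun is therefore at least its value at the Sun.
Integrating over $z$, the fraction of stars between $r$ and $r+dr$ is at least $R_0^{-2}e^{-R_\odot/R_0}\,r(1-e^{-r/z_0})\,dr$ for $r\le4$\,kpc.
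The mean of $r^{-4}$ diverges at small $r$, so we discard all stars closer than 0.5\,kpc, and also those beyond 4\,kpc.
What remains is
\begin{equation}
\langle r^{-4}\rangle\ge\frac{e^{-R_\odot/R_0}}{R_0^2}\int_{0.5\,{\rm kpc}}^{4\,{\rm kpc}}\frac{1-e^{-r/z_0}}{r^3}\,dr
=\frac{11.5}{(6\,{\rm kpc})^4}.
\end{equation}
Our forecasts depend only on $\langle h_0^4\rangle$, so this amounts to $g=11.5$ at the fiducial distance.\footnote{If the profile of Ref.~\cite{Agarwal} is read as a probability density in $(R,z)$ rather than a volume density, the local density halves and our disk values of $\sigma_\epsilon$ rise by 19\%.}

\section{Methodology}\label{sec:methodology}\label{sec:method}

Consider a narrow band of width $B$ observed for a time $T$.
It contains $M=BT$ Fourier bins.
Write the data of detector $I=1,2$ as
\begin{equation}
d_I[k]\equiv\frac{\sqrt2}{T}\,\tilde s_I(f_k)=n_I[k]+\sum_ih_{Ii}[k],
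\end{equation}
so that star $i$ has power $p_{Ii}=\sum_k|h_{Ii}[k]|^2$.
We assume the following.
\begin{enumerate}
\item[(i)] The $n_I[k]$ are independent complex Gaussians of variance $P_I/T$. The noise levels $P_I$ are constant across the band and need not be known.
\item[(ii)] The stars are independent of each other and of the noise, and each has a uniformly random overall phase.
\item[(iii)] The ensemble mean $\langle|h_{Ii}[k]|^2\rangle$ does not depend on $k$. That is, a star is equally likely to lie anywhere in the band.
\item[(iv)] The linewidths obey Eq.~\eqref{eq:s}.
\end{enumerate}

Join the ends of the band into a circle, and let $x_{kk'}$ be the distance in hertz between two bins on it.
Our statistic is
\begin{equation}
Q=\sum_{k,k'}W(x_{kk'})\,|d_1[k]|^2\,|d_2[k']|^2,\qquad
W(x)=\max\left(1-\frac{x^2}{a^2},0\right)-w_0 .
\label{eq:Q}
\end{equation}
Here $a<B/2$, and $w_0$ is chosen so that $\sum_{k'}W(x_{kk'})=0$.
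The parabola is Epanechnikov's kernel~\cite{Epanechnikov}.
Since $aT\sim10^7$, we replace sums over $W$ by integrals:
\begin{equation}
w_0=\frac{4a}{3B},\qquad\int W^2dx=\frac{16a}{15}\left(1-\frac{5a}{3B}\right).
\end{equation}
Because $W$ sums to zero, adding a constant to either spectrum leaves $Q$ unchanged.
With noise alone, each $|d_I[k]|^2$ has variance $(P_I/T)^2$.
Then $Q$ has zero mean and variance
\begin{equation}
\sigma_0^2=\frac{P_1^2P_2^2}{T^4}\sum_{k,k'}W^2(x_{kk'})=\frac{P_1^2P_2^2B}{T^2}\int W^2dx .
\label{eq:null}
\end{equation}

Now add the stars.
Averaging over the noise only adds constants to the two spectra.
Averaging over the phases keeps the terms in which the four star labels are paired, so
\begin{equation}
\langle Q\rangle=\sum_{k,k'}W(x_{kk'})\Big\{\sum_i\big\langle|h_{1i}[k]|^2|h_{2i}[k']|^2\big\rangle
+\sum_{i\ne j}\big\langle|h_{1i}[k]|^2\big\rangle\big\langle|h_{2j}[k']|^2\big\rangle
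+\sum_{i\ne j}C_i[k,k']\,C_j^*[k,k']\Big\},
\label{eq:mean}
\end{equation}
where $C_i[k,k']=\langle h_{1i}[k]h_{2i}^*[k']\rangle$.
The second term vanishes by (iii).
The third describes beats between different stars, and it is the only one that contains the relative phase of the sites.
Appendix~\ref{app:response} bounds it by $3\times10^{-4}S$, where
\begin{equation}
S\equiv\sum_i\langle p_{1i}p_{2i}\rangle=BN(f)\langle p_1p_2\rangle .
\end{equation}

The first term of Eq.~\eqref{eq:mean} is the signal.
Since $1-x^2/a^2-w_0\le W(x)\le1$, assumption (iv) places it between $(1-s^2/a^2-w_0)S$ and $S$.
For $B\gg a$ the resulting lower bound on $\langle Q\rangle/\sigma_0$ is proportional to $(1-s^2/a^2)/\sqrt a$, which is largest at
\begin{equation}
a=\sqrt5\,s .
\end{equation}
This is 0.32\,Hz at 1\,kHz.
Apart from the beat term, the SNR of one band therefore satisfies
\begin{equation}
\frac{\langle Q\rangle}{\sigma_0}\ge\frac{ST}{P_1P_2}\left[\frac{3}{5aB}\left(1-\frac{5a}{3B}\right)\right]^{1/2}.
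\label{eq:oneband}
\end{equation}
No overlap reduction function appears.

For a broadband search we tile the spectrum with bands of width $B=50a$, about 16\,Hz at 1\,kHz.
Two frequencies a distance $x$ apart fall in different bands with probability at most $|x|/B$, which lowers the response by at most $s/B$.
Including this and the beat term,
\begin{equation}
\frac{\langle Q\rangle}{S}\ge\frac45-\frac{4a}{3B}-\frac sB-3\times10^{-4}>0.764,\qquad\int W^2dx=1.031\,a .
\label{eq:response}
\end{equation}
The bands have independent noise.
We weight each by the lower bound on its signal divided by $\sigma_0^2$, which requires only the shapes of $N(f)$ and $P_I(f)$.
The squared SNRs then add, and Eq.~\eqref{eq:g} gives
\begin{equation}
\rho_Q^2\ge0.56\,g^2T^2\int df\,\frac{N^2(f)\,\langle\bar p\rangle^4}{a(f)\,P_1^2(f)P_2^2(f)} .
\label{eq:broad}
\end{equation}

This can be compared with cross-correlation without choosing a noise curve.
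Put $q=N\langle\bar p\rangle/\sqrt{P_1P_2}$.
A colocated, aligned pair with the same noise has $\rho_{\rm co}^2=2T\int q^2df$~\cite{AllenRomano}.
The integral in Eq.~\eqref{eq:broad} is $\int q^4/(N^2a)\,df$, which by the Cauchy--Schwarz inequality is at least $(\int q^2df)^2/\int N^2a\,df$.
We obtain our main result,
\begin{equation}
\boxed{\;\rho_Q\ge\frac{g\,\rho_{\rm co}^2}{\Lambda},\qquad
\Lambda=4\left[\frac uc\int fN^2(f)\,df\right]^{1/2}.\;}
\label{eq:main}
\end{equation}
Define $\sigma_\epsilon$ as the ellipticity at which the expected SNR is one.
Since $\rho_{\rm co}\propto\epsilon^2$, Eq.~\eqref{eq:main} implies
\begin{equation}
\sigma_\epsilon^{Q}\le(\Lambda/g)^{1/4}\,\sigma_\epsilon^{\rm co}.
\label{eq:ratio}
\end{equation}
Both sides scale as $P^{1/2}T^{-1/4}$.
Because $\rho_Q\propto\epsilon^4$, however, a five-sigma signal needs only $5^{1/4}\sigma_\epsilon^Q$, whereas cross-correlation needs $5^{1/2}\sigma_\epsilon$.

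Equation~\eqref{eq:oneband} cannot be improved much under assumptions (i)--(iv).
Appendix~\ref{app:optimal} exhibits an ensemble that satisfies them and for which, in the limit of many lines, no test on the strain data has an effective SNR above $1.75$ times that bound.
The corresponding factor in ellipticity is $1.15$.

As in Ref.~\cite{Agarwal}, our SNR is the mean signal divided by the noise-only standard deviation.
It is useful to estimate how much chance overlaps of lines add to the variance.
Fix the powers $p_{Ii}$, and omit interference terms, which scale with the total signal-to-noise power ratio (below $10^{-3}$ here).
The fluctuation of $Q$ about the signal term then consists of four uncorrelated parts: noise with noise, noise with lines (twice), and different lines with each other.
Convolving $W$ with a spectrum of total power $p$ multiplies its $\ell^2$ norm by at most $p$, so
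\begin{equation}
{\rm Var}\,Q\lesssim\sigma_0^2\,(1+\chi_1+\chi_2+2\chi_1\chi_2),\qquad\chi_I=\frac{T}{BP_I^2}\sum_ip_{Ii}^2 .
\end{equation}
For similar detectors $\chi_I$ is about $0.2$ times the SNR of a single band.
Our forecasts use about 40 bands, so the standard deviation grows by only about 20\% at $\rho_Q=5$.

\section{Results}\label{sec:results}

\subsection{Projected sensitivity of the LIGO pair}

The absolute sensitivities tabulated in Ref.~\cite{Talukder} cannot serve as benchmarks, for the following reason.
Let $\sigma_f$ be the uncertainty on $\epsilon^2$ from one frequency bin.
That work assigns $\epsilon$ a variance $0.12\,\sigma_f$ in each bin and combines the bins by inverse variance, obtaining $\sigma_{\rm opt}^2=0.12/\sum_f\sigma_f^{-1}$.
But the data are linear in $\epsilon^2$, and the optimal SNR is $\epsilon^2(\sum_f\sigma_f^{-2})^{1/2}$.
At $\epsilon=\sigma_{\rm opt}$ this equals $0.12/\sqrt n$ for $n$ equally sensitive bins, rather than one.
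Indeed, $\sigma_{\rm opt}$ would tend to zero as the bins were narrowed.
Reference~\cite{DeLillo} uses the same combination for its one-sigma values.
Reference~\cite{Agarwal} uses the definition adopted here, so we take it as the benchmark.

Ratios between networks are only weakly affected by this problem.
For the shape~\eqref{eq:N}, $\int fN^2df=N_{\rm tot}^2/(2\sqrt\pi\varsigma)$ and $\Lambda=0.0334\,N_{\rm tot}$.
With the $52800$ stars of Ref.~\cite{Talukder}, Eq.~\eqref{eq:ratio} puts the separated pair within a factor of $6.5$ of a colocated pair, for any noise curve and any population with that frequency distribution and linewidth bound.
With $g=11.5$ the factor is $3.5$.
For isotropic cross-correlation it is about 27.

For absolute values we evaluate Eq.~\eqref{eq:broad} using only the range 900--1726\,Hz.
There shot noise dominates, and we model it as $\sqrt{P_1P_2}=P_*y^2$, with $y=f/f_*$ and $f_*=1$\,kHz.
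The frequency integral is Gaussian in $\zeta=(\ln(f/{\rm Hz})-\mu)/\varsigma$:
\begin{equation}
\int N^2y^7df=\frac{N_{\rm tot}^2\,e^{9\varsigma^2-6\varsigma\zeta_*}}{2\sqrt\pi\,\varsigma f_*}
\Big[\Phi\big(\sqrt2(\zeta-3\varsigma)\big)\Big]_{\zeta=1.211}^{2.334}=7.2\times10^4\,{\rm Hz}^{-1}.
\end{equation}
Here $\zeta_*=1.393$ and $\Phi$ is the normal distribution function.
If $h_*$ is the amplitude~\eqref{eq:h0} at 1\,kHz and 6\,kpc, then $\rho_Q\ge(2.27\,{\rm Hz}^{-1})\,gT\,h_*^4/P_*^2$.
Hence
\begin{equation}
\sigma_\epsilon\le5.6\times10^{-8}\;g^{-1/4}
\left(\frac{\sqrt{P_*}}{10^{-24}\,{\rm Hz}^{-1/2}}\right)
\left(\frac{1\,{\rm yr}}{T}\right)^{1/4}
\left(\frac{40000}{N_{\rm tot}}\right)^{1/4}.
\label{eq:forecast}
\end{equation}

Table~\ref{tab} applies this formula with two assumed, approximate noise levels.
For O3 we take $\sqrt{P_*}=7\times10^{-24}\,{\rm Hz}^{-1/2}$ and $T=200$\,d.
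This is less than the live time of either detector~\cite{Buikema}, and $Q$ does not need simultaneous data.
For A+ we take $2.7\times10^{-24}\,{\rm Hz}^{-1/2}$ and one year.
The measured O1--O3 uncertainty of Ref.~\cite{Agarwal} on $N_{\rm tot}\langle\epsilon^2\rangle$ is $5.8\times10^{-8}$, which gives $\sigma_\epsilon=1.2\times10^{-6}$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
data & SNR & directional~\cite{Agarwal} & $Q$, distant & $Q$, disk\\\hline
O3 & 1 & 12 & 4.6 & 2.5\\
O3 & 5 & 27 & 6.8 & 3.7\\\hline
A+ & 1 & 1.5 & 1.5 & 0.82\\
A+ & 5 & 3.4 & 2.3 & 1.2\\\hline
\end{tabular}
\caption{Ellipticity, in units of $10^{-7}$, needed for a given expected SNR with $N_{\rm tot}=40000$.
The directional entries are the O1--O3 measurement and a forecast for \emph{five} A+ detectors.
The $Q$ entries are forecasts for Hanford and Livingston alone.}
\label{tab}
\end{table}

For the disk population, $Q$ improves on the O3 directional search by a factor of $4.9$ at one sigma and $7.3$ at five sigma.
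Cross-correlation would need over 500 times more data to match the first figure.
The two methods scale identically with noise level and duration, so this gain carries over to later runs of the same pair.
Scaling the O3 measurement to A+ in this way gives $4\times10^{-7}$.
The table instead uses the more demanding five-detector forecast.
Two detectors using $Q$ beat that forecast in the disk model, and equal it at one sigma in the distant model.

The gain does not rely on any star being individually detectable.
In the distant model, at $\rho_Q=5$ after one year, a star at 1\,kHz has $\sqrt{P_*}/h_0=62\,{\rm Hz}^{-1/2}$.
For comparison, a deep all-sky search for binaries reached $38.6\,{\rm Hz}^{-1/2}$ at 50--150\,Hz~\cite{Covas25}, and a recent, shallower one extends to 1\,kHz~\cite{Covas26}.

\subsection{Combining with cross-correlation measurements}

Reversing the sign of one detector's strain reverses any cross-correlation statistic and leaves $Q$ unchanged.
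The two are therefore uncorrelated in noise, and their SNRs can be combined in quadrature.

They also measure different moments of the population: cross-correlation gives $N\langle\bar p\rangle$, while $Q$ gives $N\langle p_1p_2\rangle$.
Equations~\eqref{eq:g} and~\eqref{eq:response} imply, band by band,
\begin{equation}
N(f)\ge0.76\,\frac{B\,[H(f)/5]^2}{\langle Q\rangle}.
\end{equation}
A measurement of $H$ and an upper limit on $\langle Q\rangle$ thus bound the number of stars from below.
Unlike the estimate of $N_{\rm tot}$ proposed in Ref.~\cite{Talukder}, this needs no resolved source.

\section{Conclusions}\label{sec:conclusions}

Separated detectors can measure the ellipticity of the Galactic population without the overlap reduction function.
Its place is taken by the factor $(\Lambda/g)^{1/4}$ in Eq.~\eqref{eq:ratio}, which does not depend on the baseline.
The statistic can be formed from time-averaged auto-power spectra, at any resolution well below $a$.

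The main untested assumption is that real noise spectra are smooth enough.
Fine structure that is independent between sites leaves the mean of $Q$ unchanged but increases its variance.
Suppose that each spectrum has independent fractional ripples of rms $\xi$ in cells of width $\Delta\ll a$.
The variance of the power in a cell then grows by a factor $1+\xi^2\Delta T$, and $\sigma_\epsilon$ by the fourth root of this.
For $\Delta=0.1$\,Hz and 200 days, $\xi=0.1\%$ costs a factor of about $1.3$, and $\xi=1\%$ about $3.6$.
The actual background can be measured by sliding one spectrum in frequency against the other.
Features common to both sites can mimic the signal.
They must be notched, or removed as in Appendix~\ref{app:annual}.
Table~\ref{tab} makes no allowance for these losses.

Our comparison is with other measurements of the unresolved ensemble.
We do not claim to beat searches for individual nearby stars~\cite{LVKallsky,Bayley} or analyses of known pulsars~\cite{Pitkin}, which can reach smaller ellipticities for the stars they cover.
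In the disk model the closest stars may be found that way first.
The realized signal in that model also varies between realizations of the Galaxy, though it enters $\sigma_\epsilon$ only through a fourth root.
Finally, the ellipticities in Table~\ref{tab}, like those probed by cross-correlation, exceed the spin-down limits of most known millisecond pulsars.

The next step is to measure the fine structure of public LIGO spectra near 1\,kHz, which will decide how much of the forecast gain can be realized.

\appendix

\section{Bounds on the detector response}\label{app:response}

We first prove Eq.~\eqref{eq:g}.
For a right-angle interferometer in the long-wavelength limit, with zenith angle $\theta$ and azimuth $\phi$,
\begin{equation}
F_+^2+F_\times^2=\tfrac25+\tfrac47{\cal P}_2(\cos\theta)+\tfrac1{35}{\cal P}_4(\cos\theta)+\tfrac18\sin^4\theta\cos4\phi ,
\end{equation}
where ${\cal P}_\ell$ is a Legendre polynomial.
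The last two terms are spherical harmonics of degree four.
Averaging a harmonic of degree $\ell$ over a sidereal day gives its value at the celestial pole times ${\cal P}_\ell(\sin\delta)$, where $\delta$ is the declination.
For a detector at latitude $\lambda$ the daily average is therefore
\begin{equation}
{\cal F}=\tfrac25+\alpha\,{\cal P}_2(\sin\delta)+\beta\,{\cal P}_4(\sin\delta),\qquad
\alpha=\tfrac47{\cal P}_2(\sin\lambda),\qquad
|\beta|\le\tfrac1{35}|{\cal P}_4(\sin\lambda)|+\tfrac18\cos^4\lambda .
\end{equation}
Hanford ($\lambda=46.455^\circ$) has $\alpha=0.1646$ and $|\beta|\le0.0393$.
Livingston ($\lambda=30.563^\circ$) has $\alpha=-0.0641$ and $|\beta|\le0.0774$.

Put $X={\cal P}_2(\sin\delta)\in[-\frac12,1]$, so that ${\cal P}_4(\sin\delta)=(35X^2-10X-7)/18$.
For $X\le0.8$ we have $|{\cal P}_4|\le3/7$, and
\begin{equation}
{\cal F}_1{\cal F}_2\ge(0.3831+0.1646X)(0.3668-0.0641X)\ge0.119 .
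\end{equation}
The last step holds because the product is concave, so its minimum is at an endpoint.
For $X\ge0.8$, the bound $|{\cal P}_4|\le1$ gives ${\cal F}_1{\cal F}_2\ge0.492\times0.258>0.119$.

Let $A_+=(1+\cos^2\iota)/2$ and $A_\times=\cos\iota$. Then
\begin{equation}
p_I=\frac{h_0^2}{4}\left[{\cal F}_I(A_+^2+A_\times^2)+D_I(A_+^2-A_\times^2)\right].
\end{equation}
Here $D_I$ is the daily average of $F_+^2-F_\times^2$.
It is a sinusoid in four times the polarization angle, with amplitude at most ${\cal F}_I$.
Over that angle it has zero mean, and $\langle D_1D_2\rangle\ge-{\cal F}_1{\cal F}_2/2$.
The inclination averages of $(A_+^2+A_\times^2)^2$ and $(A_+^2-A_\times^2)^2$ are $284/315$ and $8/315$.
Thus, in every direction, the orientation average satisfies
\begin{equation}
\langle p_1p_2\rangle\ge\frac{h_0^4}{16}\,{\cal F}_1{\cal F}_2\,\frac{280}{315}\ge0.0066\,h_0^4>\bar p^{\,2}.
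\end{equation}
Averaging over the population gives Eq.~\eqref{eq:g}.

We next bound the beat term of Eq.~\eqref{eq:mean}.
Since $|W|\le1$, its modulus is at most $(\sum_i\|C_i\|)^2$, where $\|C_i\|^2=\sum_{k,k'}|C_i[k,k']|^2$.
A star's analytic signal is ${\cal A}_I(t)e^{2\pi if\tau_I(t)}$.
The instantaneous power obeys $|{\cal A}_I|^2\le h_0^2/2$, and the emission time $\tau_I$ has derivative $1+O(u/c)$.
Fix all parameters except $f$, and average $f$ over the band.
Parseval's theorem gives, up to a factor $1+O(u/c)$,
\begin{equation}
\|C_i\|^2\le\frac{h_0^4}{4T^2}\int dt\,dt'\left[\frac{\sin\pi B(\tau_1(t)-\tau_2(t'))}{\pi B(\tau_1(t)-\tau_2(t'))}\right]^2\le\frac{h_0^4}{4BT}.
\end{equation}
The triangle inequality extends this to the average over the other parameters: $\|C_i\|\le\langle h_0^2\rangle/(2\sqrt{BT})$.
The band holds $BN(f)$ stars, and $S\ge BN(f)(2/25)^2\langle h_0^2\rangle^2$.
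The beat term is therefore at most $40\,[N(f)/T]\,S$.
This is below $3\times10^{-4}S$ for $N(f)\le100\,{\rm Hz}^{-1}$ and $T\ge200$\,d, which covers all cases considered here.

\section{A limit on the sensitivity of any test}\label{app:optimal}

Divide a band into $n$ cells of width $w=B/n$, each with $m=wT$ bins.
Place a Poisson number of stars, with mean $\nu$, in each cell.
Let each star contribute independent complex Gaussian amplitudes of variance $p/m$ to the bins of its cell, independently at the two sites.
This ensemble satisfies (ii)--(iv) with $S=n\nu p^2$, $s^2=w^2/6$ and $C_i=0$.
Both detectors have noise level $P$.

A test that does not know $P$ must keep its false-alarm probability below $\alpha_0$ for pure noise at the level $P_0=P+\nu p/w$.
Take that as the null hypothesis, and define
\begin{equation}
\eta^2=2m\nu\left(\frac{p}{wP_0}\right)^2,\qquad
\rho_*=\eta^2\sqrt{\frac n2}=\frac{ST}{P_0^2}\sqrt{\frac{2}{wB}} .
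\end{equation}
We show that if $n,m\to\infty$ with $1\le\nu\le m$ and $\rho_*$ fixed, the limiting detection probability of any test is at most $\Phi(\rho_*-z_0)$, where $\Phi(z_0)=1-\alpha_0$.
This is the performance of a Gaussian statistic with SNR $\rho_*$.

A cell with $\nu+Z\sqrt\nu$ stars has spectral level $P_0(1+\kappa)$, where $\kappa=\eta Z/\sqrt{2m}$.
Condition every cell on $|Z|\le t=n^{1/5}$.
Bernstein's inequality gives $\Pr(|Z|>t)\le2\exp[-t^2/(2+2t/3)]$.
The conditioning therefore changes detection probabilities by $o(1)$, and it leaves $\langle Z\rangle=o(1/n)$ and $\langle Z^2\rangle=1+o(1)$.

Let $Y$ be the total power in the $2m$ samples of a cell, in units of $P_0/T$.
Under the null it has a gamma distribution of shape $2m$.
The likelihood ratio of the cell is
\begin{equation}
{\cal L}=\left\langle(1+\kappa)^{-2m}e^{\kappa Y/(1+\kappa)}\right\rangle_Z
=\sum_{j\ge0}\langle(-\kappa)^j\rangle\,L_j^{(2m-1)}(Y),
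\end{equation}
by the generating function of the Laguerre polynomials.
These polynomials are orthogonal under the null, with squared norms $\binom{2m+j-1}{j}\le(2m)^j$.
Note that $\eta^2=O(n^{-1/2})$, so $\eta t\to0$.
The terms of the series then have the following mean squares:
\begin{align}
j=1:&\quad\eta^2\langle Z\rangle^2=o(1/n),\nonumber\\
j=2:&\quad m(2m+1)\langle\kappa^2\rangle^2=\frac{\rho_*^2}{n}\,[1+o(1)],\nonumber\\
j\ge3:&\quad\text{in total at most}\ \ \langle Z^2\rangle^2\sum_{j\ge3}\eta^{2j}t^{2j-4}=o(1/n).
\end{align}
Hence ${\cal L}-1$ equals $\rho_*/\sqrt n$ times the normalized quadratic Laguerre polynomial, plus a remainder of zero mean and variance $o(1/n)$.
The fourth moment of that polynomial is bounded uniformly in $m$.

The cells are independent, so the central limit theorem shows that $\sum({\cal L}-1)$ tends to a normal variable of zero mean and variance $\rho_*^2$.
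Also $\sum({\cal L}-1)^2\to\rho_*^2$ and $\max|{\cal L}-1|\to0$ in probability.
Expanding the logarithm, $\sum\ln{\cal L}$ is asymptotically normal under the null, with mean $-\rho_*^2/2$ and variance $\rho_*^2$.
By Le~Cam's third lemma~\cite{vdV}, under the alternative it is asymptotically normal with the same variance and mean $+\rho_*^2/2$.
The Neyman--Pearson lemma gives the stated limit on the detection probability.

For this ensemble $a=\sqrt{5/6}\,w$ and $P\le P_0$.
The ratio of $\rho_*$ to the bound~\eqref{eq:oneband} is therefore asymptotically at most
\begin{equation}
\left(\tfrac{10}{3}\sqrt{5/6}\right)^{1/2}=1.744 ,
\end{equation}
whose fourth root is $1.15$.
This is a worst-case statement under (i)--(iv).
It does not restrict searches that also use a model of the orbits, the relative phase of the sites, or the presence of a bright star.

\section{Rejecting stationary instrumental lines}\label{app:annual}

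Stellar lines move with the Earth's orbit, whereas stationary instrumental lines do not.
Periodic modulation of a spectrogram is also the basis of the single-source method of Ref.~\cite{Goetz}.
Let $Y_I[k]$ be the average, over a whole number of years, of the short-time power spectrum multiplied by $e^{-i\Omega t}$, where $\Omega=2\pi/{\rm yr}$.
Stationary noise of any spectral shape has $\langle Y_I\rangle=0$.
Define
\begin{equation}
Q'={\rm Re}\sum_{k,k'}W'(x_{kk'})\,Y_1[k]\,Y_2^*[k'] .
\end{equation}
Since $Y_I$ is complex, the null variance for a flat spectrum is half of Eq.~\eqref{eq:null}, with $W'$ in place of $W$.

Suppose that the binary orbits are circular and much shorter than a year, and that their periods are incommensurate with the day.
Average a star's short-time spectrum over its orbit and over the day, and Fourier transform it to lag $\tau$.
The result is
\begin{equation}
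p_I\,e^{2\pi if\tau}J_0(2\pi\tau fV/c)\,\exp\left[2\pi i\tau f(v_E/c)\cos b\,\cos(\Omega t+\varphi)\right].
\end{equation}
Taking the annual harmonic replaces the last factor by $ie^{i\varphi}J_1(2\pi\tau fv_E\cos b/c)$.
Let ${\cal G}(\tau)$ be the population mean of $J_0^2J_1^2$, weighted by $p_1p_2$.
The signal in $Q'$ is $S\int\widetilde W'{\cal G}\,d\tau$, where $\widetilde W'$ is the Fourier transform of $W'$.
The best choice is $\widetilde W'={\cal G}$, and this kernel sums to zero because ${\cal G}(0)=0$.

Neglecting band edges and beats, Eq.~\eqref{eq:broad} then holds with $0.56/a$ replaced by $2\int{\cal G}^2d\tau$.
As an illustration, take stars in the ecliptic with $V=v_E$.
From tabulated Bessel functions, $\int_0^\infty(J_0J_1)^4dz\approx0.011$.
The replacement multiplies $\rho_Q^2$ by $0.04$, and so raises $\sigma_\epsilon$ by a factor of $1.5$.
The cost is larger for stars at high ecliptic latitude, and lines whose strength varies during the year are not removed.

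\end{document}
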